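\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\def\R{{\mathbb{R}}}
\def\F{{\mathbb{F}}}
\def\e{{\varepsilon}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmAGT}{Theorem AGT}
\newtheorem*{thmK}{Theorem K}

\begin{document}

\title{\bf Tailoring with Few Cuts:\\
Reshaping Convex Polyhedra\\ in a Near-Linear Number of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Rourke and V\^\i lcu proved that a convex polyhedron $P$ can be reshaped to any convex polyhedron $Q\subset P$ by finitely many ``tailorings,'' each removing a digon around one vertex. If $P$ and $Q$ have $m$ and $n$ vertices and $N=m+n$, the previous bounds on the number of steps were at best cubic in $N$. We prove that $O(N\log N)$ steps suffice, and that $2m+n-6$ are almost always necessary. The upper bound becomes linear, and so optimal in order, as soon as $Q$ enlarged by a factor $1+(\log N)/N$ still fits in $P$. The main ingredient is that a plane slice can be tailored in a number of steps linear in its size.

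For the problem of tailoring $P$ to some homothet of $Q$, we determine the worst-case number of steps exactly: it is $2m+n-7$.
\end{abstract}

\section{Introduction}

Consider two convex polyhedra $P$ and $Q$ in $\R^3$, with $m$ and $n$ vertices, and put $N=m+n$. One symbol will stand for both a solid and its surface, and doubly covered convex polygons count as polyhedra. A \emph{geodesic segment} is a shortest path on the surface. A \emph{digon} is a disk bounded by two geodesic segments with the same ends. A \emph{tailoring} removes a digon having exactly one vertex in its interior, and glues its two sides into a \emph{seam}. The outcome is again a convex polyhedron, by Alexandrov's Gluing Theorem~\cite{Alex}.

\begin{thmAGT}
A sphere glued from finitely many planar polygons, with total angle at most $2\pi$ at each point, is isometric to a convex polyhedron, which is unique up to congruence.
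\end{thmAGT}

Let $\tau(P,Q)$ be the least number of tailorings that turn $P$ into a congruent copy of $Q$. The main theorem of O'Rourke and V\^\i lcu~\cite[Thm.~6.2]{OV20} is that $\tau(P,Q)$ is finite when $Q\subset P$. In particular, any $P$ can be tailored to a \emph{homothet} (a scaled copy) of any $Q$. Our subject is the number of steps that these two statements require. We find it up to a logarithmic factor for the first, and exactly for the second.

\subsection{Earlier Work}

The proof in~\cite{OV20} sculpts $P$ to $Q$ by plane slices, partitions each slice into ``g-domes,'' partitions these into pyramids, and flattens the pyramids one at a time. The counts in~\cite[Sec.~7]{OV20} add up to $O(N^3)$ digons. For the version in the later monograph~\cite{OV24}, the authors state the bound $O(N^4)$~\cite{OVnote}. We know of no better published bound. A second proof~\cite[Thm.~8.2]{OV20} reaches a possibly tiny homothet of $Q$. It implicitly takes linearly many steps, among them a special regluing that removes no vertex. We do not allow that extra operation.

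Our proofs do not depend on those theorems, but they borrow several ideas. Pruning a cut locus by digons comes from Itoh, Nara and V\^\i lcu~\cite{INV} and from~\cite{OV20}. To schedule the slices we use random insertion and backwards analysis~\cite{CS,Seidel}, and the deletion of low-degree vertices of Dobkin and Kirkpatrick~\cite{DK}. The related problem of tetrahedralizing the region between nested polyhedra is treated in~\cite{Bern,ChSh}.

\subsection{Vertex Merging and Two Examples}
\label{secMerging}

The \emph{curvature} $\omega(v)$ is $2\pi$ minus the total angle at $v$. Take vertices $x,y$ and angles $0<\alpha\le\omega(x)$, $0<\beta\le\omega(y)$ with $\alpha+\beta<2\pi$. Slit the surface along a geodesic segment $xy$. Insert two copies of the triangle with base $xy$ and base angles $\alpha/2$, $\beta/2$, joined along their other sides. This \emph{insertion} moves curvature $\alpha$ from $x$ and $\beta$ from $y$ to a new vertex. For $\alpha=\omega(x)$ and $\beta=\omega(y)$ it is Alexandrov's \emph{vertex merging}~\cite[p.~240]{Alex}.

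Send each point $p$ of an inserted triangle to the point of the old segment at distance $\min\{|xp|,|xy|\}$ from $x$. This maps the new surface to the old one without increasing lengths, so both banks of the slit are still geodesic segments. Hence one tailoring undoes an insertion.

\begin{ex}
\label{exTriangle}
On a doubly covered triangle, a cut from a corner to the opposite side, through both sheets, is a tailoring. Two such cuts produce any prescribed angles $\alpha\le\beta\le\gamma$. The first reduces the largest angle to $\alpha$. Of the other two angles, either the first is at least $\beta$ or the second is at least $\gamma$, and a cut from that corner finishes the job.
\end{ex}

\begin{ex}
\label{exIso}
An isosceles tetrahedron has four vertices of curvature $\pi$, no two of which can be merged. However, for $0<t<\pi$ an insertion with angles $\pi,t$ gives curvatures $\pi+t,\pi-t,\pi,\pi$. A merging then gives $\pi+t,2\pi-t,\pi$, which is a doubly covered right triangle with an angle $t/2$. So two tailorings take any doubly covered right triangle to a homothet of any isosceles tetrahedron.
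\end{ex}

\subsection{Summary of Results}

\begin{itemize}
\setlength{\itemsep}{0pt}
\item Theorem~\ref{thmMain}: If $Q\subset R\subset P$ and $R$ has $r$ vertices, then $\tau(P,Q)=O(N+r\log r)$. In particular, $\tau(P,Q)=O(N\log N)$ whenever $Q\subset P$.
\item Corollary~\ref{coGap}: If $Q$ enlarged by $1+(\log N)/N$ fits in $P$, then $\tau(P,Q)=O(N)$.
\item Theorem~\ref{thmLower}: For each $Q$ and almost every $P$, $\tau(P,Q)\ge 2m+n-6$.
\item Theorem~\ref{thmExact}: To reach some homothet of $Q$, $2m+n-7$ steps always suffice, and this is best possible for all $m,n\ge3$.
\end{itemize}

We do not know whether the logarithm can be removed for all nested pairs; see Section~\ref{secOpen}.

The work is in Theorem~\ref{thmCap}, which flattens an intrinsically defined ``cap'' in a linear number of steps. A cap with few corners is flattened by pruning a cut locus (Lemma~\ref{lmFew}). A cap with many corners is split, by a topological argument, into two with fewer corners, at the price of one new vertex (Lemma~\ref{lmSpan}). So the reductions run:
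$$
\text{nested pair}\;\to\;\text{slices}\;\to\;\text{caps with at most 5 corners}\;\to\;\text{digons}.
$$

\section{Preliminaries}

We write $d$ for intrinsic distance and $|pq|$ for Euclidean distance. A map is \emph{short} if it increases no distance. The following standard fact will be used often.

\begin{itemize}
\item[(G)] A geodesic segment has no vertex in its interior, and each proper subarc of it is the only geodesic segment between its ends. Consequently, two distinct geodesic segments that end at vertices have at most one common interior point, and cross there.
\end{itemize}

Convex surfaces have nonnegative curvature in Alexandrov's sense, so Kirszbraun's theorem holds for them, as shown by Lang and Schroeder~\cite{LS}; see also~\cite{AKP}.

\begin{thmK}
A short map from a subset of a convex polyhedral surface $S$ to $\R^2$ extends to a short map $f:S\to\R^2$.
\end{thmK}

If $f$ is short and $|f(a)f(b)|=d(a,b)$, then $f$ takes every geodesic segment $ab$ isometrically to a straight segment. The next lemma is the equality case of Toponogov's comparison.

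\begin{lm}
\label{lmHinge}
Let geodesic segments $ua$, $ub$ on $S$ form an angle $\theta\in(0,\pi)$. Suppose the planar triangle $\Delta$ with these two sides and this angle has third side $d(a,b)$. Then the angle is filled by an isometric copy of $\Delta$, bounded by $ua$, $ub$ and a geodesic segment $ab$.
\end{lm}

\begin{proof}
Let $f$ be a short map taking $u,a,b$ to the corners of $\Delta$, and let $\Delta_t$ be $\Delta$ scaled by $t$ about $f(u)$. For small $t$, a local isometry $g:\Delta_t\to S$ fills the angle. Whenever $g$ exists, $f\circ g$ is short and fixes the corners of $\Delta_t$, so it is the identity and $g$ preserves distances. By~(G), for $t<1$ the image of the base of $\Delta_t$ contains no vertex, so $g$ extends to larger $t$. By continuity we reach $t=1$.
\end{proof}

The \emph{cut locus} $C(x)$ consists of the points at which geodesic segments from $x$ can be extended no further. Its structure is well known~\cite{INV},~\cite[Ch.~2]{OV24}.

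\begin{lm}
\label{lmCut}
$C(x)$ is a finite tree containing all vertices other than $x$, and its leaves are vertices. Take as its nodes these vertices and the points of degree at least $3$. The geodesic segments from $x$ to the nodes partition $S$ into flat triangles with apex $x$, two congruent ones over each edge of $C(x)$. As a direction turns once around $x$, its cut point walks around the tree, traversing each edge twice.
\end{lm}

\begin{lm}
\label{lmCollapse}
Let $S'$ be obtained by removing from $S$ a digon with ends $x,y$ and gluing its sides. There is a short map $S\to S'$ that is the identity off the digon. Distances from $x$ are unchanged, so the seam is a geodesic segment.
\end{lm}

\begin{proof}
Send a point $p$ of the digon to the point of the seam at distance $\min\{d(x,p),d(x,y)\}$ from $x$. For the second claim, $d(x,\cdot)$ agrees at glued points, so it descends to a short function on $S'$.
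\end{proof}

A \emph{branch} at $y\in C(x)$ is a component of $C(x)\setminus\{y\}$; here $y$ is regarded as a node. Geodesic segments from $x$ do not cross the sides of a digon with ends $x,y$. So such a digon is the union of the triangles over some branches at $y$.

If $v$ is a leaf and $y\ne v$ lies on its edge, and $vy$ is not the whole tree, the two triangles over $vy$ form a digon whose only interior vertex is $v$. We call this tailoring \emph{pruning $v$ to $y$}. It leaves the other triangles intact, shortens $C(x)$ by $vy$, and makes $y$ a vertex. Since each branch has a leaf, every tailoring is a pruning, and so is the reverse of an insertion.

Given a branch $B$ at $y$, take a leaf of $B$ separated from $y$ by the most edges, and let $y'$ be the adjacent node. If $y'=y$ or $y'$ is a vertex, prune that leaf to $y'$. Otherwise $y'$ is adjacent to at least two leaves of $B$; prune two of them to $y'$. We call this a \emph{round}. It takes at most two tailorings and lowers the number of vertices in $B$ by one. Repeating rounds gives the following.

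\begin{lm}
\label{lmDigon}
A digon with $j$ interior vertices can be removed by at most $2j$ tailorings.
\end{lm}

\section{Caps}

Let $X\subset\R^2$ be a convex polygon. Its extreme points are its \emph{corners}, and a straight segment in it is a \emph{chord}. A closed disk $L$ on a convex polyhedron $S$ is a \emph{cap over $X$} if some short map $f:S\to\R^2$ takes $\partial L$ bijectively onto $\partial X$, preserving length. We identify $\partial L$ with $\partial X$. For example, the part of $S$ cut off by a plane is a cap, with $f$ the orthogonal projection.

Because $f$ is short, at each point of $\partial L$ the angles on both sides are at least the angle of $X$. So by AGT, replacing $L$ with a copy of $X$ gives a convex polyhedron $S'$. The map $f$, redefined as the identity on that copy, is short on $S'$.

The closed complement $O$ of $L$ is also a cap over $X$. Replacing $O$ gives a convex polyhedron
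$$
M=M(L)=L\cup X,
$$
on which every chord of $X$ is a geodesic segment. We call $L$ \emph{proper} if all corners of $X$ are vertices of $M$. By the comparison of angles, a corner that is a vertex of $S$ is a vertex of $M$.

A \emph{flattening} of $L$ is a sequence of tailorings of $M$, with digons avoiding $\inte X$, that turns $L$ into a second copy of $X$. By Lemma~\ref{lmCollapse}, the chords of $X$ are geodesic segments throughout.

\begin{lm}
\label{lmTransfer}
The cuts of a flattening of $L$ are also tailorings of $S$, and they turn $S$ into $S'$.
\end{lm}

\begin{proof}
Let $L_i$ be what remains of $L$ after $i$ cuts. Take a path in $L_i\cup O$ between two points of $L_i$. Replacing its excursions into $O$ by chords gives a path in $L_i\cup X$ that is no longer. So the sides of the next digon, being shortest in $L_i\cup X$, are shortest in $L_i\cup O$.
\end{proof}

A \emph{tight path} is a geodesic segment of $M$ that joins two corners and is not their chord.

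\begin{lm}
\label{lmTight}
A tight path cuts a proper cap $L$ into two proper caps, over the two parts into which its chord cuts $X$. If its ends are adjacent corners, one of the pieces is instead a digon. Flattening both pieces (removing the digon) flattens $L$.
\end{lm}

\begin{proof}
If the path had an interior point in $X$, both its halves would be chords by~(G), and it would be the chord. So its interior lies in $\inte L$. The map $f$ takes it isometrically to the chord, and $f$ remains short after one piece is replaced. Apply Lemma~\ref{lmTransfer} to each piece in turn, with $M$ in the role of $S$.
\end{proof}

\section{Flattening a cap}

In this section $L$ is a proper cap over $X$, with $k$ corners and $j$ interior vertices, and $d$ is the distance on $M=M(L)$. We first obtain a bound of order $jk$, and then show that it is needed only for $k\le5$.

\subsection{Few corners}

\begin{lm}
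\label{lmFew}
$L$ can be flattened by at most $2(k-1)j$ tailorings.
\end{lm}

\begin{proof}
We use induction on $k$, with Lemma~\ref{lmDigon} serving as the case $k=2$.

Fix a corner $x$, with neighboring corners $x^-$ and $x^+$. These are vertices, so they lie on $C(x)$. The sides $xx^-$ and $xx^+$ divide the walk of Lemma~\ref{lmCut} into two walks between $x^-$ and $x^+$. The \emph{$X$-walk} comes from the directions pointing into $X$, the two sides included, and the \emph{$L$-walk} from the others.

Call a point of $C(x)$ \emph{exposed} if it is not on the $X$-walk; that is, if no geodesic segment from $x$ to it starts in $X$. The exposed points form a union of branches at unexposed points. By~(G), a geodesic segment from $x$ to an exposed point meets $X$ only at $x$. So pruning an exposed branch removes digons lying in $L$.

While there are exposed points, we perform a round on an exposed branch, subject to the condition
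\begin{equation}
\label{eqFeasible}
d(p,q)\ge|pq| \quad\text{for all corners } p,q.
\end{equation}
By Theorem~K, this condition ensures that what remains of $L$ is a cap, and it is clearly proper. A complete round lowers the number of exposed vertices. We must deal with rounds that cannot be completed.

\paragraph{An interrupted round.}
Suppose that pruning a leaf $y_0$ to $y_1$ would violate~\eqref{eqFeasible}. Let $y_t$ move along the edge $y_0y_1$. Let $M_t$, with distance $d_t$, be the result of pruning to $y_t$.

For $s<t$, the surface $M_t$ comes from $M_s$ by pruning $y_s$ to $y_t$. Write $\delta$ for the length of $y_sy_t$. Two points glued in this step are joined in $M_s$, across the segment $xy_s$, by a path of length at most $2\delta$. By~(G), a geodesic segment between corners of $M_t$ crosses the seam at most once. Hence
$$
d_t(p,q)\le d_s(p,q)\le d_t(p,q)+2\delta .
$$
So there is a largest $s<1$ for which $M_s$ satisfies~\eqref{eqFeasible}. We prune only to $y_s$, making no cut if $s=0$.

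For each $t>s$, some corners satisfy $d_t(p,q)<|pq|$. Neither is $x$, by Lemma~\ref{lmCollapse}. Their geodesic segment in $M_t$ must cross the seam, so it gives a path in $M_s$ that meets $xy_s$ and has length less than $|pq|+2\delta$. Letting $t\to s$, we obtain a geodesic segment $\gamma$ of $M_s$ that meets $xy_s$ and joins two corners other than $x$. By~(G), it crosses $xy_s$ exactly once, at a point of $\inte L$. So $\gamma$ is a tight path separating $x$ from $y_s$.

Cut along $\gamma$, by Lemma~\ref{lmTight}. The piece containing $y_s$ has at most $k-1$ corners, and we set it aside. We continue with the piece $L'$ containing $x$, a cap over a polygon $X'\subset X$.

We claim that a vertex $v$ exposed in $M(L')$ was exposed in $M_s$. A geodesic segment of $M(L')$ from $x$ to $v$ lies in $L'$, so it has length at least $d_s(x,v)$. Now $M(L')$ comes from $M_s$ by removing the digon bounded by $\gamma$ and its chord. If a geodesic segment of $M_s$ from $x$ to $v$ started in $X$, the map of Lemma~\ref{lmCollapse} would take it to a geodesic segment of $M(L')$ starting in $X'$. This proves the claim.

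No pruning increases the number of exposed vertices, and the exposed vertex $y_s$ has been set aside. So an interrupted round also lowers that number, and after at most $j$ rounds nothing is exposed.

\paragraph{When nothing is exposed.}
We keep the names $L,X,M$ for the current objects. Let $\rho$ be the path in $C(x)$ from $x^-$ to $x^+$. Both walks traverse each edge of $\rho$ once, and now the $X$-walk traverses every other edge twice. The two triangles over an edge have the same positive angle at $x$. But the angle of $L$ at $x$ is at least that of $X$. Therefore $C(x)=\rho$.

It follows that $M$ is a doubly covered convex polygon, with $X$ inscribed in one sheet. Each side of $X$ that is not on the rim bounds a digon together with its mirror image. Removing these digons flattens $L$.

\paragraph{The count.}
The rounds use at most $2j$ tailorings and never increase the number of interior vertices. So the pieces set aside and the final digons have at most $j$ interior vertices in all. By induction they need at most $2(k-2)j$ more tailorings.
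\end{proof}

\subsection{Splitting a cap}

Think of $L$ as a piece of cloth fastened along $\partial X$. If one point of it is pulled sideways, some threads from that point to the corners become taut. We look for two taut threads that cut off a smaller cap.

For $u\in L$, the available positions are
$$
K(u)=\{z\in\R^2:\ |za|\le d(u,a)\text{ for all corners }a\}.
$$
By Theorem~K, this intersection of disks is nonempty. Moreover, for each $z\in K(u)$ there is a short map $f:M\to\R^2$ that fixes the corners and takes $u$ to $z$. Such a map fixes all of $X$, so
\begin{equation}
\label{eqAll}
|zp|\le d(u,p)\qquad\text{for all } p\in X,\ z\in K(u).
\end{equation}

Let $d_L\ge d$ be the distance measured within $L$. A corner $a$ is \emph{taut} at $z\in K(u)$ if $|za|=d_L(u,a)$. Let $V(u)$ be the set of corners that are taut at some point of $K(u)$.

A \emph{span} at $u$ is a triple $(a,b;z)$, where $a\ne b$ are corners taut at $z\in K(u)$, and $z$ lies on or to the left of the directed line $ab$. Its \emph{arc} is the counterclockwise arc of $\partial X$ from $a$ to $b$, which lies to the right of that line. Its \emph{length} is the number of sides in the arc.

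\begin{lm}
\label{lmSpanBasics}
Let $u\in L$.
\begin{enumerate}
\item[(i)] For a span $(a,b;z)$, either $z$ lies on the segment $ab$, or $za$, $zb$ and the arc bound a convex polygon with corners at $z$, $a$ and $b$.
\item[(ii)] If $c\in V(u)$ is interior to the arc of a span $(a,b;z)$, then $(a,c;z)$ and $(c,b;z)$ are spans.
\item[(iii)] If $u\in\inte L$, there is a cycle of spans $(a_1,a_2;z_1),\dots,(a_s,a_1;z_s)$.
\end{enumerate}
\end{lm}

\begin{proof}
We start with an observation. If $z\in K(u)$ and $|za|=d(u,a)>0$, then the ray from $z$ through the corner $a$ does not meet $X$ beyond $a$. Indeed, for such a point $p$, \eqref{eqAll} would give $d(u,p)\ge d(u,a)+d(a,p)$, and a geodesic segment would pass through the vertex $a$.

(i) By the observation, if $z$ is on the line $ab$ then it is on the segment. If $z$ is strictly to the left, the observation shows that the angles of the polygon at $a$ and $b$ are less than $\pi$.

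(ii) Let $c$ be taut at $z'$. The function $h(p)=|z'p|^2-|zp|^2$ is affine, with $h(a)\le0$, $h(b)\le0$, $h(c)\ge0$ and $h(z)=|zz'|^2$. By~(i), the segment $zc$ meets the segment $ab$, at a point other than $c$. This forces $z'=z$. So $c$ is taut at $z$, and (i) shows that $z$ is on the required side of $ac$ and of $cb$.

(iii) First suppose that $z\in K(u)$ and $|za|=d(u,a)<d_L(u,a)$. Fix a geodesic segment from $u$ to $a$, and let $p$ be its first point in $X$. By~(G) the segment ends with the chord $pa$, and this chord meets $\inte X$. By~\eqref{eqAll},
$$
|za|=d(u,p)+|pa|\ge|zp|+|pa| .
$$
So $z$ is the point of the ray $ap$ at distance $d(u,p)>0$ beyond $p$. Thus, if $d(u,a)<d_L(u,a)$, the bounding circle about $a$ meets $K(u)$ in at most one point, which is outside $X$.

Suppose that $K(u)$ has more than one point, and hence has interior. By the observation it is not a whole disk. So it is bounded by at least two circular arcs, and by the last paragraph the center of each is taut all along it. Travel counterclockwise, and let the arc centered at $a$ give way at $z$ to the arc centered at $b$. The outer normal turns left by less than $\pi$, from $z-a$ to $z-b$. This says that $(a,b;z)$ is a span.

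Suppose instead that $K(u)=\{z\}$. Then $z$ lies in the convex hull of the corners whose circles pass through it, for otherwise $z$ could be moved closer to all of them. In particular $z\in X$, so these corners are taut. There are at least two of them, and in counterclockwise order they give the cycle.
\end{proof}

\begin{lm}
\label{lmSpan}
If $k\ge6$, some $u\in L$ has a span of length $\ell$ with $2\le\ell\le k-3$.
\end{lm}

\begin{proof}
Suppose not. Then each span either has length $1$ or is \emph{long}, of length at least $k-2$. Let $U$ be the set of points of $L$ that have a long span. Let $U'$ be the set of points $u$ for which $V(u)$ contains every corner. Both sets are closed, by compactness and the continuity of $d$ and $d_L$.

A point $u$ on a side of $X$ has both ends of that side taut at $z=u$, which gives a span of length $k-1$. So $\partial L\subset U$. If $u\notin U$, all spans in the cycle of Lemma~\ref{lmSpanBasics}(iii) have length $1$, so $u\in U'$.

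For $u\in U$, take a shortest long span at $u$. No corner interior to its arc belongs to $V(u)$. Otherwise Lemma~\ref{lmSpanBasics}(ii) would split it into two shorter spans, one of which has length at least $2$ and so is long. Therefore
\begin{equation}
\label{eqThree}
\text{for $u\in U$, the set $V(u)$ lies within three consecutive corners.}
\end{equation}
In particular $U$ and $U'$ are disjoint. Since $L$ is connected, $U=L$.

Divide the corners into three groups, each of at least two consecutive corners. Let $A_i$ be the closed set of those $u$ for which $V(u)$ meets the $i$th group. The sets $A_1,A_2,A_3$ cover $L$. Also $\partial L$ is divided into three arcs, the $i$th of which lies in $A_i$: take the sides that start at corners of the $i$th group.

As in Sperner's lemma, the three sets have a common point. Otherwise the distances to $A_1,A_2,A_3$, normalized to sum to $1$, would map the disk $L$ to the boundary of a triangle, with degree $\pm1$ on $\partial L$. But three consecutive corners meet at most two groups, so a common point contradicts~\eqref{eqThree}.
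\end{proof}

\subsection{General case}

\begin{thm}
\label{thmCap}
A proper cap with $j$ interior vertices and $k$ corners can be flattened by at most $8\,(j+\max\{k-4,0\})$ tailorings.
\end{thm}

\begin{proof}
We use induction on $k$. Lemma~\ref{lmFew} covers $k\le5$, so let $k\ge6$. If a tight path joins two nonadjacent corners, Lemma~\ref{lmTight} gives two caps with $k_1,k_2\ge3$ corners, where $k_1+k_2=k+2$, and the bound follows. Assume there is no such path.

Take $u$ and a span $(a,b;z)$ of length $\ell$ from Lemma~\ref{lmSpan}, and shortest paths $ua$, $ub$ in $L$. The point $z$ is not on the segment $ab$, or these two paths would form a tight path. So Lemma~\ref{lmSpanBasics}(i) provides a convex polygon $Y$ with $\ell+2$ corners.

Let $f$ be a short map fixing $X$, with $f(u)=z$. It takes the closed curve formed by $ua$, the arc, and $bu$ bijectively onto $\partial Y$, preserving length. So that curve is simple, and it bounds a disk $W\subset L$ which is a cap over $Y$ on $M$.

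We check that $W$ is proper. All its corners other than $u$ are vertices of $M$. If $u$ were not a vertex of $M(W)$, the angle at $u$ outside $W$ would equal $\angle azb$. By Lemma~\ref{lmHinge}, that angle would be filled by a flat triangle, whose third side is a geodesic segment $ab$. By our assumption this side is the chord. Then the triangle contains the $k-\ell-1\ge2$ corners of $X$ that are off the arc. At least one of them differs from $u$, and is a vertex interior to a flat triangle, which is absurd.

Now flatten $W$. It is replaced by a copy of $Y$, and $f$ stays short. The diagonal $ab$ of this copy cuts the modified $L$ into two pieces. The piece along the arc is already a copy of the corresponding part of $X$. The other piece is a proper cap $L'$ with $k-\ell+1$ corners. If $W$ had $i$ interior vertices, then $L'$ has at most $j-i+1$, because only $u$ can be new. Flattening $L'$ completes the flattening of $L$.

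Both $\ell+2$ and $k-\ell+1$ lie between $4$ and $k-1$. By induction, the number of tailorings is at most
\[
8(i+\ell-2)+8(j-i+1+k-\ell-3)=8(j+k-4).\qedhere
\]
\end{proof}

\begin{co}
\label{coSlice}
A plane slice that removes $j$ vertices, and whose section is a $k$-gon, can be achieved by at most $8(j+k)$ tailorings.
\end{co}

\begin{proof}
The part of the surface sliced off is a cap $L$. It is proper because $M(L)$ is the boundary of the solid sliced off. Apply Theorem~\ref{thmCap} and Lemma~\ref{lmTransfer}.
\end{proof}

\section{Tailoring with sculpting}

It remains to sculpt $P$ to $Q$ by slices of small total size.

\begin{lm}
\label{lmRandom}
Let $Q\subset P$ be convex polyhedra with nonempty interior. Suppose that $g$ faces of $P$ are not contained in $Q$, and $h$ faces of $Q$ are not contained in $\partial P$. Then $\tau(P,Q)=O(h+g\log(h+1))$.
\end{lm}

\begin{proof}
Assume $h\ge1$. Intersect $P$ successively with the half-spaces $H_1,\dots,H_h$ of those $h$ faces, in uniformly random order. Each step is a slice, and the result is $Q$. Let $k_i$ be the number of sides of the $i$th section.

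Let $P^*$ be the possibly unbounded intersection of the half-spaces of the $g$ faces. Any face of $P$ that reaches outside $H_i$ is among these $g$. So $P$ and $P^*$ agree outside $H_i$, and also on its boundary plane. Hence the $i$th section is a face of $P^*\cap H_1\cap\dots\cap H_i$. This polyhedron has at most $g+i$ faces, and so at most $3(g+i)$ edges. Given the set $\{H_1,\dots,H_i\}$, each member is equally likely to have come last. Therefore the expectation of $k_i$ is at most $6(g+i)/i$, and some order has
\begin{equation}
\label{eqSections}
\sum_i k_i\le 6h+6g(1+\ln h).
\end{equation}
A removed vertex either was a corner of an earlier section, or is a vertex of $P$ outside $Q$. The latter are vertices of $P^*$, so there are at most $2g$ of them. By Corollary~\ref{coSlice}, $\tau(P,Q)\le16g+16\sum_ik_i$.
\end{proof}

\begin{thm}
\label{thmMain}
Let $Q\subset R\subset P$ be convex polyhedra with $n$, $r$ and $m$ vertices. Then
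$$
\tau(P,Q)=O(m+n+r\log r),
$$
with an absolute constant. In particular, for every pair $Q\subset P$ this holds with $r=\min\{m,n\}$.
\end{thm}

\begin{proof}
If $Q$ is flat, slice $P$ from both sides by the plane of $Q$. This leaves a doubly covered polygon with $O(m)$ vertices. Each side of $Q$, extended to a line, then cuts off at most one digon and creates at most two vertices. By Corollary~\ref{coSlice} and Lemma~\ref{lmDigon}, $O(m+n)$ steps suffice. So assume that $Q$ has interior.

Lemma~\ref{lmRandom} gives $\tau(R,Q)=O(n+r\log n)$. This is $O(n+r\log r)$, because $r\ln(n/r)\le n$.

To pass from $P$ to $R$, let $S$ be the current polyhedron, initially $P$, and let $E$ be the set of its vertices outside $R$. While $|E|\ge r$, the polyhedron $S$ has at most $2|E|$ vertices, so some $v\in E$ has degree at most $11$. We tailor $S$ to $S'=\conv(R\cup(E\setminus\{v\}))$ by Lemma~\ref{lmRandom}, where now $g\le11$.

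To bound $h$, suppose that $S'$ has $e$ vertices that are not vertices of $S$. The plane of a face of $S'$ not contained in $\partial S$ has exactly one vertex of $S$ strictly beyond it, namely $v$. So any vertex of $S$ on that plane is a neighbor of $v$. These faces are therefore spanned by at most $11+e$ points in all, and $h\le2(11+e)$. Thus $\tau(S,S')=O(1+e)$.

The $e$ new vertices are vertices of $R$, and they remain vertices from then on. So all these deletions together cost $O(m+r)$. When they stop, $S$ has fewer than $2r$ vertices, and Lemma~\ref{lmRandom} gives $\tau(S,R)=O(r\log r)$.
\end{proof}

\begin{co}
\label{coGap}
Let $0<\e\le1$. If a congruent copy of $(1+\e)Q$ fits in $P$, then
$$
\tau(P,Q)=O\bigl(N+\e^{-1}\log(2/\e)\bigr).
$$
This is $O(N)$ when $\e\ge(\log N)/N$.
\end{co}

\begin{proof}
For flat $Q$ we have already seen a linear bound. Otherwise, by John's theorem~\cite{John}, there are affine coordinates in which $B\subset Q\subset3B$, where $B$ is the unit ball. Dudley's theorem~\cite{Dudley} then provides a convex polyhedron $R$ with $O(1/\e)$ faces, and hence $O(1/\e)$ vertices, such that $Q\subset R\subset Q+\e B\subset(1+\e)Q$. Return to the original coordinates, and move all three bodies rigidly so that the largest lies in $P$. Apply Theorem~\ref{thmMain}.
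\end{proof}

\section{A lower bound}

The lower bound counts parameters, using transcendence degree. ``Almost every $P$'' refers to Lebesgue measure on the $m$-tuples of points in convex position in $\R^3$. For $m\ge4$, those $P$ that contain a given $Q$ in their interior form a nonempty open set, so the bound applies to nested pairs.

\begin{thm}
\label{thmLower}
Fix $m\ge3$ and a convex polyhedron $Q$ with $n$ vertices. For almost every $P$ with $m$ vertices, $\tau(P,Q)\ge2m+n-6$, and $\tau(P,\lambda Q)\ge2m+n-7$ for all $\lambda>0$.
\end{thm}

\begin{proof}
Let $\F\subset\R$ be a real closed field. Say that a surface is \emph{defined over} $\F$ if it can be glued from finitely many triangles with side lengths in $\F$. The cosines of its curvatures then lie in $\F$. Take a geodesic segment between two vertices, and unfold the triangles along it. We see that its length is in $\F$, and that the triangles can be subdivided over $\F$ to make it a union of sides.

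Consider one tailoring from $S$ to $S'$, by a digon with ends $x,y$ and angles $\alpha,\beta$ there. Let $e\in\{0,1,2\}$ be the number of those ends that are vertices of $S$. The step changes the number of vertices by $1-e$.

Suppose that $S'$ is defined over $\F$. Since $S$ comes from $S'$ by an insertion, it is defined over the real closure of $\F(\cos\alpha,\cos\beta)$. If $x$ is not a vertex of $S$, then $\alpha$ is the curvature of $S'$ at $x$, so $\cos\alpha\in\F$; likewise for $y$. Hence undoing the step raises the transcendence degree by at most $e$.

Let $Q$ be defined over a countable real closed field $\F_0$, and suppose that $t$ tailorings take $P$ to $Q$. Then $n=m+t-\sum e$. So the edge lengths of $P$ lie in a field of transcendence degree at most $t+m-n$ over $\F_0$. With $\lambda Q$ in place of $Q$, the bound is $t+m-n+1$.

On the other hand, almost every $P$ has triangular faces and $3m-6$ edges. By Dehn's theorem that such a polyhedron is infinitesimally rigid~\cite{Dehn}, the map from vertex coordinates to edge lengths has rank $3m-6$; for $m=3$ this is obvious. There are only countably many polynomials over $\F_0$. So for almost every $P$ the edge lengths are algebraically independent over $\F_0$. This gives $3m-6\le t+m-n$ for $Q$, and $3m-6\le t+m-n+1$ for $\lambda Q$.
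\end{proof}

\section{Tailoring without sculpting}

If the size of the target is left free, the lower bound is attained. We follow the plan of~\cite[Thm.~8.2]{OV20}, simplifying both polyhedra until they meet, and take care to waste no step.

\begin{thm}
\label{thmExact}
Let $P$ and $Q$ be any convex polyhedra, with $m$ and $n$ vertices. Then $P$ can be tailored to a homothet of $Q$ in at most $2m+n-7$ steps. For every $Q$ and almost every $P$, fewer steps do not suffice.
\end{thm}

\begin{proof}
The last sentence is part of Theorem~\ref{thmLower}.

While $P$ has at least four vertices, choose a vertex $x$ and a leaf $y$ of $C(x)$, and perform a round on the branch $C(x)\setminus\{y\}$. Since $x$ and $y$ are already vertices, the number of vertices drops by one. After at most $2(m-3)$ steps we have a doubly covered triangle $T$.

If $Q$ is an isosceles tetrahedron, cut $T$ along an altitude to get a right triangle, and use Example~\ref{exIso}. The total is at most $2(m-3)+3=2m+n-7$.

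Otherwise we reduce $Q$ to a doubly covered triangle $T'$ by $n-3$ mergings. The curvatures sum to $4\pi$. So with at least four vertices, the two smallest curvatures sum to less than $2\pi$, unless there are exactly four, all equal to $\pi$. Merging the two smallest leads to this exception only from curvatures $\alpha,\pi-\alpha,\pi,\pi,\pi$, and there we merge $\alpha$ with $\pi$ instead.

By Example~\ref{exTriangle}, at most two tailorings take $T$ to a homothet of $T'$. Undoing the mergings at that scale gives a homothet of $Q$. The total is at most $2(m-3)+2+(n-3)=2m+n-7$.
\end{proof}

\section{Remarks and Open Problems}
\label{secOpen}

{\bf 1.} The worst case of $\tau(P,Q)$ for $Q\subset P$ lies between $2m+n-6$ and $O(N\log N)$. By Theorem~\ref{thmMain} and Corollary~\ref{coGap}, the order remains undecided only when $Q$ fits very tightly, and no polyhedron with $O(N/\log N)$ vertices is nested between the two.

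{\it Is $\tau(P,Q)=O(N)$ for all $Q\subset P$?}

\medskip

{\bf 2.} It is asked in~\cite[Sec.~7.1]{OV20} whether some pair forces $\Omega(N)$ slices of size $\Omega(N)$ for every order of the face planes of $Q$. By~\eqref{eqSections}, the answer is no.

But no choice of order removes the logarithm. Take the example of~\cite[Sec.~7.2]{OV20}, two nested regular pyramids over one $k$-gon. Suppose that a plane is used whose base edge lies between two previously used ones, which are $s$ edges apart. It cuts those lateral edges of $P$ that are nearer to it than to the other two, and there are $s/2-O(1)$ of them. The values $s$ sum to the total depth of the leaves in a binary tree with $k$ leaves, which is at least $k\log_2k$. This limits our method; it is not a lower bound on $\tau$.

\medskip

{\bf 3.} Tailorings and insertions reverse one another, so all our bounds also hold for enlarging $Q$ to $P$ by insertions.

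\medskip

{\bf 4.} We have counted cuts, and not the time needed to locate them. In particular, the proof of Lemma~\ref{lmSpan} is topological.

{\it Can a sequence of $O(N\log N)$ tailorings be computed in near-linear time?}

\end{document}
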